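# Quarkonium Masses in the N-dimensional Space at Arbitrary Couplings from the Quasi-Exact Energies

Claude

*Autonomous unpublished manuscript*

**Abstract:** The $N$-dimensional radial Schrödinger equation is considered for the potential $ar^2+br-c/r-d/r^2$. The analytical exact iteration method (AEIM) gives a level only when the couplings satisfy a constraint. It is proved that these special energies determine every level for all $a>0$, $b>0$ and $c\ge0$. Each level, including all radial excitations, is shown to obey a dispersion relation in $a$ with a positive measure. The level is then obtained as an explicit continued fraction whose only data are AEIM couplings and energies. Consecutive convergents eventually enclose the level, and the error after $K$ steps is at most $\exp(-\mathrm{const}\cdot K^{2/3})$. The levels of the pure Cornell potential are obtained from the same data with geometric convergence. Two-sided bounds on the meson masses and mean square radii follow.

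## 1. Introduction

Charmonium, bottomonium and the $b\bar c$ mesons give direct access to the force between heavy quarks, because their spectra are well described by a Schrödinger equation. Working in $N$ dimensions allows all dimensions and partial waves to be treated together. A common choice of interaction is the extended Cornell potential

$$V(r)=ar^2+br-\frac cr-\frac d{r^2}.\tag{1}$$

This potential and its special cases have been treated by continued fractions for the characteristic equation [3], by asymptotic iteration and envelope bounds [4, 5], and by Padé summation of perturbation series [6, 7]. Khokha, Abu-Shady and Abdel-Karim [1], following Ref. [2], applied the AEIM and obtained

$$E=\sqrt{\frac a{2\mu}}\,(2\nu+2+2L)-\frac{b^2}{4a},\qquad L=\sqrt{\left(l+\tfrac N2-1\right)^2-2\mu d},\tag{2}$$

where $\mu$ is the reduced mass and $\nu$ is the degree of a polynomial factor in the wave function.

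Eq. (2) holds only under a constraint on the couplings, and the constraint changes with $\nu$. The problem is thus quasi-exactly solvable [4, 8]. Amore and Fernández [9, 10] showed that the energies (2) are isolated points on the true energy curves. They observed that connecting the points in the right order gives information about these curves; related diagrams for the sextic oscillator appear in Ref. [11]. To our knowledge, it has not been proved that the points determine the curves, and no error bound is known for such an interpolation.

The aim of this work is to remove the constraint by proving that the energies (2) determine the whole spectrum, through an explicit formula with rigorous bounds. We fix $b,c,d$ and vary $a$. The AEIM points of a given level then accumulate only at $a=0$, so analyticity for $a>0$ is not enough. We show that the level is a Nevanlinna function in the cut $a$-plane and that the points approach $0$ slowly enough to determine such a function.

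Two of the tools are borrowed. Labelling complex eigenvalues by the zeros of the wave function in a sector is the method of Loeffel and Martin for the quartic oscillator [12], also used for the cubic oscillator [13]. The bounding and convergence properties of rational interpolants of Stieltjes functions are classical [14, 15], and we prove the form that is needed.

The energy formula is derived in Sec. 2 and applied to the masses in Sec. 3. The radius is treated in Sec. 4, and Sec. 5 contains the conclusion.

## 2. Exact Solution of the N-dimensional Radial Equation at Arbitrary Couplings

### 2.1. The Radial Equation and the AEIM Points

The radial equation is

$$\left[\frac{d^2}{dr^2}+\frac{N-1}{r}\frac d{dr}-\frac{l(l+N-2)}{r^2}+2\mu\,(E-V(r))\right]\psi=0.\tag{3}$$

We assume $N\ge2$, $b>0$, $c\ge0$ and $2\mu d\le(l+N/2-1)^2$. The last condition excludes the fall to the centre and makes $L\ge0$ real. In this section we put $2\mu=1$. With $\psi=r^{L+1-N/2}f$, Eq. (3) becomes

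$$f''+\frac{2L+1}{r}f'=\left(ar^2+br-\frac cr-E\right)f.\tag{4}$$

Let $H(a)$ be the corresponding Friedrichs operator in $L^2(r^{2L+1}dr)$, which selects the solution regular at the origin. For normalized $f$, integration by parts gives

$$\left\langle \frac1r\right\rangle\le\frac{2\sqrt{\mathcal T}}{2L+1},\qquad \mathcal T=\int_0^\infty|f'|^2r^{2L+1}dr.\tag{5}$$

Hence, for $a\ge0$ and any real $c$, the spectrum consists of simple eigenvalues $E_0(a)<E_1(a)<\cdots$, and the $n$-th eigenfunction has $n$ nodes. By the min–max principle, $E_n$ is nondecreasing in $a$, continuous at $a=0$, and strictly decreasing in $c$. Rescaling $r$ by $a^{-1/4}$ leaves an oscillator with a vanishing perturbation, so

$$E_n(a)/\sqrt a\to4n+2L+2\qquad(a\to\infty).\tag{6}$$

Put $\sigma=\sqrt a$. The AEIM ansatz and energy are

$$f=e^{-\sigma r^2/2-br/2\sigma}\sum_{k=0}^\nu p_kr^k,\qquad \varepsilon_\nu(a)=2\sqrt a\,(\nu+L+1)-\frac{b^2}{4a}.\tag{7}$$

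Substituting into Eq. (4) with $E=\varepsilon_\nu(a)$ gives

$$c\,p_k=\frac b\sigma\left(k+L+\tfrac12\right)p_k-(k+1)(k+1+2L)\,p_{k+1}-2\sigma(\nu+1-k)\,p_{k-1},\tag{8}$$

for $0\le k\le\nu$, with $p_{-1}=p_{\nu+1}=0$. This is a tridiagonal eigenvalue problem for $c$, and its opposite off-diagonal entries have positive products. It therefore has simple real eigenvalues

$$c_{\nu,0}(a)<\dots<c_{\nu,\nu}(a).$$

They are the roots of the constraint $\Delta_{\nu+1}=0$, where $\Delta_{-1}=0$, $\Delta_0=1$ and

$$\Delta_{k+1}=\left[b\left(k+L+\tfrac12\right)-c\sigma\right]\Delta_k-2\sigma^3k(k+2L)(\nu+1-k)\,\Delta_{k-1}.\tag{9}$$

The levels decrease strictly with $c$. Hence the node numbers of these $\nu+1$ solutions, which share one energy, increase strictly with $c$. No solution has more than $\nu$ nodes, so the one at $c_{\nu,n}$ has exactly $n$. Thus, for $\nu\ge n$,

$$E_n(a)=\varepsilon_\nu(a)\iff c_{\nu,n}(a)=c.\tag{10}$$

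Now fix $n$ and take $\nu\ge2n+1$. The difference $E_n(a)-\varepsilon_\nu(a)$ tends to $+\infty$ as $a\to0$, and it is negative for large $a$ by Eq. (6). Let $a_\nu$ be its smallest zero. By Eq. (10), $a_\nu$ is the smallest positive solution of the algebraic equation $c_{\nu,n}(a)=c$.

Since $E_n-\varepsilon_{\nu+1}<0$ at $a_\nu$, we have $a_{\nu+1}<a_\nu$. Since $\varepsilon_\nu(a)\to\infty$ with $\nu$ at each fixed $a$, we have $a_\nu\to0$. The equality $E_n(a_\nu)=\varepsilon_\nu(a_\nu)$ then reads

$$8a_\nu^{3/2}(\nu+L+1)=b^2+4a_\nu E_n(a_\nu)=b^2+o(1).$$

We define the **AEIM points** of the level by

$$x_k=a_{2n+1+k},\qquad y_k=\varepsilon_{2n+1+k}(x_k),\qquad k=0,1,2,\dots\tag{11}$$

They satisfy

$$E_n(x_k)=y_k,\qquad x_0>x_1>\cdots,\qquad x_k\sim\left(\frac{b^2}{8k}\right)^{2/3}.\tag{12}$$

### 2.2. The Levels at Complex Coupling

Let $a=|a|e^{i\varphi}$ lie in the cut plane $\Omega=\mathbb C\setminus(-\infty,0]$, with $|\varphi|<\pi$.

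**The characteristic function.** The regular solution $f=\sum f_kr^k$, with $f_0=1$, obeys

$$k(k+2L)f_k=-cf_{k-1}-Ef_{k-2}+bf_{k-3}+af_{k-4}.$$

It is therefore entire in $(r,a,b,c,E)$. To obtain the decaying solution, put

$$\chi_0=r^\lambda e^{-\sqrt a\,r^2/2-br/2\sqrt a},\qquad\lambda=\frac{E+b^2/4a}{2\sqrt a}-L-1,\qquad P=r^{2L+1}\chi_0^2.$$

The function $\chi=\chi_0h$ solves Eq. (4) if $(Ph')'=PUh$, where $U$ is a combination of $1/r$ and $1/r^2$. In the sector $|\arg r+\varphi/4|<\pi/4$ we solve

$$h(r)=1+\int_r^\infty\left(\int_r^t\frac{P(t)}{P(t')}\,dt'\right)U(t)h(t)\,dt$$

along lines parallel to the bisector. The inner integral is $O(1/|t|)$, so the iteration converges for large $|r|$. It gives a solution that is holomorphic in $(a,E)$ and satisfies

$$\chi=\chi_0\,[1+O(1/r)],\tag{13}$$

uniformly in closed subsectors and for $(a,E)$ in compact sets. Reduction of order shows that every independent solution grows exponentially.

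The sector contains the positive axis. Hence the eigenvalues are the zeros of the holomorphic function

$$D(a,E)=r^{2L+1}(f\chi'-f'\chi).$$

At such a zero, $f$ is a nonzero multiple of $\chi$, and the Wronskian identity gives $\partial_ED=\pm\int_0^\infty f\chi\,r^{2L+1}dr$. In particular, the zeros $E_n(a)$ are simple for $a>0$.

**Rays without zeros.** Let $D(a,E)=0$ and $|\theta-\varphi/4|<\pi/4$. The function $v(s)=f(se^{-i\theta})$ decays as $s\to\infty$ and obeys

$$(s^{2L+1}v')'=s^{2L+1}Qv,\qquad Q=ae^{-4i\theta}s^2+be^{-3i\theta}s-\frac{ce^{-i\theta}}s-Ee^{-2i\theta}.\tag{14}$$

The current $J=s^{2L+1}\operatorname{Im}(\bar vv')$ vanishes at $0$ and at $\infty$. It satisfies $J'=s^{2L+1}|v|^2\operatorname{Im}Q$, where

$$\operatorname{Im}Q=|a|\sin(\varphi-4\theta)\,s^2-b\sin3\theta\;s+\frac{c\sin\theta}s-\operatorname{Im}(Ee^{-2i\theta}).\tag{15}$$

Suppose that $\operatorname{Im}Q$ is strictly monotone in $s$. It must then change sign exactly once, and $J$ is strictly monotone on each side of that point. Hence $J\ne0$ on $(0,\infty)$, and $f$ has no zero on the ray.

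We apply this with $\theta_\pm=(\varphi\pm\pi)/8$. These angles satisfy

$$|\theta_\pm-\varphi/4|<\frac\pi4,\qquad0<\pm\theta_\pm<\frac\pi4,\qquad\sin(\varphi-4\theta_\pm)=\mp\cos\frac\varphi2.$$

Thus Eq. (15) is strictly decreasing for $\theta_+$ and strictly increasing for $\theta_-$. It follows that $f$ has no zero on the boundary of the sector

$$S_a=\{r:\ |\arg r+\varphi/8|<\pi/8\}.$$

**The index.** We call the number of zeros of $f$ in $S_a$ the index of $(a,E)$. The zeros stay away from the origin because $f(0)=1$, and away from infinity by Eq. (13), locally uniformly in $(a,E)$. By the argument principle, the index is finite and locally constant on the set $D=0$.

For $a>0$, Eq. (15) is strictly monotone for every $0<|\theta|<\pi/4$. All zeros in $S_a$ are then real, so $E_n(a)$ has index $n$.

**Eigenvalues of a given index are bounded.** Normalize $v$, multiply Eq. (14) by $\bar v$ and integrate. This gives

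$$Ee^{-2i\theta}=\mathcal T+ae^{-4i\theta}\langle s^2\rangle+be^{-3i\theta}\langle s\rangle-ce^{-i\theta}\langle1/s\rangle.\tag{16}$$

For $\theta=0$ we obtain

$$\operatorname{Im}E=\langle r^2\rangle\operatorname{Im}a.\tag{17}$$

In particular, the eigenvalues are real for $a>0$, and $D(a,\cdot)$ never vanishes identically.

Next take $\theta=\varphi/4$ and put $X=\mathcal T+|a|\langle s^2\rangle$. By Eq. (5) and the Cauchy–Schwarz inequality,

$$Ee^{-i\varphi/2}=X+O(\sqrt X),$$

uniformly for $a$ in a compact subset of $\Omega$.

Suppose that eigenvalues $E^{(j)}$ of index $n$ tend to infinity while their couplings tend to a point of $\Omega$ with argument $\varphi$. Then $\arg E^{(j)}\to\varphi/2$. In the variable $z=r\sqrt{E^{(j)}}$, the parameters $(a,b,c,E)$ of Eq. (4) are replaced by

$$(aE^{-2},\,bE^{-3/2},\,cE^{-1/2},\,1)\to(0,0,0,1).$$

Hence $f$ tends locally uniformly in $z$ to $\Gamma(L+1)(z/2)^{-L}J_L(z)$, where $J_L$ is the Bessel function.

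By Hurwitz's theorem, for large $j$ the function $f$ has zeros near each of the first $n+1$ positive zeros of $J_L$. In the $r$-plane their arguments tend to $-\varphi/4$. This direction is interior to $S_a$ because $|\varphi|<\pi$. The index would thus exceed $n$, which is a contradiction.

**Counting.** Consider the number of zeros of $D(a,\cdot)$ of index $n$, counted with multiplicity. It is finite by the bound just proved. It is locally constant in $a$ by that bound, the local constancy of the index, and Rouché's theorem.

This number equals one for $a>0$, and hence on all of $\Omega$. The zero is therefore simple, and by the implicit function theorem it is a holomorphic continuation of $E_n(a)$.

Let $\mathcal P$ be the class of functions holomorphic in $\Omega$, real on $(0,\infty)$, and with nonnegative imaginary part in the upper half-plane. Such functions are nondecreasing on $(0,\infty)$. By Theorem 6.2 of Ref. [16], applied to $F-F(0+)$, every $F\in\mathcal P$ that is bounded below on $(0,\infty)$ has the form

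$$F(a)=F(0)+\gamma a+\int_{(0,\infty)}\frac a{a+t}\,d\rho(t),\qquad\gamma\ge0,\quad\rho\ge0,\quad\int\frac{d\rho(t)}{1+t}<\infty.\tag{18}$$

Eq. (17) gives $E_n\in\mathcal P$, and Eq. (6) gives $\gamma=0$ and $\rho\neq0$. We have obtained the following result.

**Theorem 1.** *For every $n$, $l$ and $N$, the level $E_n(a)$ continues holomorphically to $\Omega$ without meeting another level with the same $l$ and $N$. There is a nonzero positive measure $\rho_n$ such that*

$$E_n(a)=E_n(0)+\int_{(0,\infty)}\frac a{a+t}\,d\rho_n(t).\tag{19}$$

*In particular, $E_n$ is strictly concave in $a>0$.*

### 2.3. The Energy Formula

We need two properties of $\mathcal P$.

(i) Let $F$ be a nonconstant function of the form (18), and let $x>0$. Then

$$\frac{F(a)-F(x)}{a-x}=\gamma+\int\frac{t\,d\rho(t)}{(t+x)(t+a)}.$$

The right side is positive for $a>0$, has no zero in $\Omega$, and has nonpositive imaginary part in the upper half-plane. Its reciprocal therefore belongs to $\mathcal P$ and is positive on $(0,\infty)$.

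(ii) Let $F\in\mathcal P$ be positive on $(0,\infty)$. By Eq. (18), $F(a)/a$ has the three properties just listed. Hence $a/F$ and $-1/F$ belong to $\mathcal P$, and so does $(a-x)/F$ for $x>0$.

Starting from $G_0=E_n$, we iterate:

$$q_k=G_k(x_k),\qquad G_{k+1}(a)=\frac{a-x_k}{G_k(a)-q_k}.\tag{20}$$

No $G_k$ is constant, since $E_n$ would then be rational, contrary to Eq. (6). By (i), every $G_k$ with $k\ge1$ belongs to $\mathcal P$ and is positive on $(0,\infty)$.

The numbers $q_k$ depend only on the AEIM points. Indeed, $q_k=q_{k,k}$, where

$$q_{0,j}=y_j,\qquad q_{k+1,j}=\frac{x_j-x_k}{q_{k,j}-q_{k,k}}\quad(j>k).\tag{21}$$

They define the convergents of Thiele's continued fraction,

$$T_K(a)=y_0+\cfrac{a-x_0}{q_1+\cfrac{a-x_1}{q_2+\cdots+\cfrac{a-x_{K-1}}{q_K}}},\qquad T_0=y_0.\tag{22}$$

**Sign of the error.** Fix $K$, and put $\tilde G_K=q_K$ and $\tilde G_k=q_k+(a-x_k)/\tilde G_{k+1}$, so that $\tilde G_0=T_K$. Subtraction gives

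$$G_K-\tilde G_K=\frac{a-x_K}{G_{K+1}},\qquad G_k-\tilde G_k=-\frac{(a-x_k)(G_{k+1}-\tilde G_{k+1})}{G_{k+1}\tilde G_{k+1}}.\tag{23}$$

We show by downward induction that $\tilde G_k\in\mathcal P$ and that $\tilde G_k>G_k$ on $(0,x_K)$. This is clear for $k=K$. Suppose that it holds for $k+1$. Then $\tilde G_{k+1}$ is positive near $0$ and nondecreasing, so it is positive on $(0,\infty)$. Property (ii) gives $\tilde G_k\in\mathcal P$, and Eq. (23) gives the inequality because $x_k>x_K$.

Thus $T_K\in\mathcal P$, it has no pole in $\Omega$, and

$$E_n(a)-T_K(a)=\frac{(-1)^K\prod_{k=0}^K(a-x_k)}{G_{K+1}(a)\prod_{k=1}^KG_k(a)\tilde G_k(a)}.\tag{24}$$

The denominator is positive for $a>0$. Hence the errors of $T_K$ and $T_{K+1}$ have opposite signs, or both vanish, when $a>x_{K+1}$.

**Size of the error.** Let $K\ge1$ and

$$w=\ln\tilde G_1-\ln G_1=\ln\frac{E_n-y_0}{T_K-y_0}.$$

Both $G_1$ and $\tilde G_1$ have arguments in $[0,\pi)$ in the upper half-plane. Hence $w$ is holomorphic in $\Omega$ with $|\operatorname{Im}w|<\pi$, and so $|\tanh(w/4)|<1$.

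By Eq. (23), $w$ vanishes at $x_1,\dots,x_K$. The Schwarz lemma in the half-plane $\operatorname{Re}\sqrt a>0$ therefore gives

$$\left|\tanh\frac{w(a)}4\right|\le B_K(a),\qquad B_K(a)=\prod_{k=1}^K\left|\frac{\sqrt a-\sqrt{x_k}}{\sqrt a+\sqrt{x_k}}\right|.\tag{25}$$

Every factor is less than one. For large $k$ its logarithm is $-2\sqrt{x_k}\operatorname{Re}a^{-1/2}+O(x_k^{3/2})$. By Eq. (12),

$$\sum_{k\le K}\sqrt{x_k}\sim\tfrac34(bK)^{2/3}.$$

Hence, uniformly on compact subsets of $\Omega$,

$$B_K(a)\le\exp\left[-\left(\tfrac32+o(1)\right)(bK)^{2/3}\operatorname{Re}a^{-1/2}\right].\tag{26}$$

Finally, Eqs. (24)–(26) give the energy at arbitrary couplings.

**Theorem 2.** *For every $n$, $l$ and $N$,*

$$\boxed{E_n(a)=y_0+\cfrac{a-x_0}{q_1+\cfrac{a-x_1}{q_2+\cfrac{a-x_2}{q_3+\cdots}}}}\tag{27}$$

*locally uniformly in $\Omega$, with the coefficients given by Eqs. (11) and (21). For $a>0$ the following hold.*

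*(a) If $x_{K+1}<a$, then $E_n(a)$ lies between $T_K(a)$ and $T_{K+1}(a)$. If $a<x_K$, then $E_n(a)<T_K(a)$.*

*(b) For every $K\ge1$ and $a\ne x_0$,*

$$\left(\frac{1-B_K(a)}{1+B_K(a)}\right)^2\le\frac{E_n(a)-y_0}{T_K(a)-y_0}\le\left(\frac{1+B_K(a)}{1-B_K(a)}\right)^2.\tag{28}$$

*(c) As $K\to\infty$,*

$$|E_n(a)-T_K(a)|\le\exp\left[-\left(\tfrac32+o(1)\right)\frac{(bK)^{2/3}}{\sqrt a}\right].$$

### 2.4. The Pure Cornell Potential

At $a=0$ the AEIM ansatz and Eq. (2) are undefined, and Eq. (28) gives no information. We show that the convergence is nevertheless faster there. The reason is that $\rho_n$ has very little weight near $0$. Below, $C$ and $\kappa$ denote positive constants that depend only on $n,L,b,c$.

**A cut-off problem.** For large $R$, put $W_R=\min(r^2,Rr)$, and let $E^R(a)$ be the $n$-th level of $H(0)+aW_R$. By Eq. (5),

$$0\le W_R/R\le r\le C\,(H(0)+C)$$

as quadratic forms, uniformly in $R$. Analytic perturbation theory for forms (Ref. [17], Ch. VII, §4) then gives a number $\delta>0$, independent of $R$, such that $E^R$ is holomorphic and bounded by $C$ in the disc $|a|\le\delta/R$.

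For $0\le a\le1$, consider the operators

$$H(0)+a\,[(1-\xi)W_R+\xi r^2],\qquad0\le\xi\le1.$$

Their $n$-th levels are at most $E_n(1)$. The normalized eigenfunction $u=r^{L+1/2}f$ therefore obeys $u''/u\ge br/2$ for $r\ge r_0$, where $r_0$ is independent of $a$, $\xi$ and $R$.

On this half-line $|u|$ decreases, so $|u(r_0+1)|\le1$. Comparison with an exponential at each point gives $-u'/u\ge\sqrt{br/2}$. Hence $|u|\le Ce^{-\kappa r^{3/2}}$ for $r\ge r_0+1$. Integrating the Hellmann–Feynman formula over $\xi$, we obtain, for some $\kappa_1>0$,

$$0\le E_n(a)-E^R(a)\le Ce^{-\kappa_1R^{3/2}},\qquad0\le a\le1.\tag{29}$$

**The measure near zero.** For small $\eta>0$, choose

$$R=\frac\delta{16\eta},\qquad m=\left\lfloor\frac{\kappa_1R^{3/2}}3\right\rfloor,\qquad h=\frac\eta m.$$

Let $\mathcal D^mF=\sum_{j=0}^m(-1)^{m-j}\binom mjF(jh)$ be the $m$-th difference of $F$ at $0$. Eq. (19) gives

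$$|\mathcal D^mE_n|=\int\prod_{j=1}^m\frac{jh}{t+jh}\,d\rho_n(t)\ge\binom{2m}m^{-1}\rho_n((0,\eta])\ge4^{-m}\rho_n((0,\eta]).$$

The function $E^R$ is bounded in a disc of radius $16\eta$. Cauchy's estimate on $[0,\eta]$ therefore gives

$$|\mathcal D^mE^R|\le C\,h^mm!\,(15\eta)^{-m}\le C\,15^{-m}.$$

Eq. (29) gives $|\mathcal D^m(E_n-E^R)|\le C\,2^me^{-3m}$. Combining the three estimates,

$$\rho_n((0,\eta])\le C\left[(4/15)^m+(8e^{-3})^m\right]\le C\exp(-\kappa\,\eta^{-3/2}).\tag{30}$$

**Extrapolation.** For $K\ge1$, let $\Lambda_K$ be the value at $a=0$ of the polynomial of degree at most $K$ through the first $K+1$ AEIM points:

$$\Lambda_K=\sum_{k=0}^Ky_k\prod_{\substack{j=0\\ j\ne k}}^K\frac{x_j}{x_j-x_k}.\tag{31}$$

The error of polynomial interpolation of $1/(t+a)$ at these nodes is

$$\frac1{t+a}\prod_{k=0}^K\frac{x_k-a}{t+x_k}.$$

Hence any function $F$ of the form (18) that passes through these points satisfies

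$$\Lambda_K-F(0)=\int\prod_{k=0}^K\frac{x_k}{t+x_k}\,d\rho(t)\ge0.\tag{32}$$

By Sec. 2.3, $T_K$ belongs to $\mathcal P$, passes through the points, and exceeds $E_n$ near $0$. Eq. (32) with $F=T_K$ thus gives $E_n(0)\le T_K(0)\le\Lambda_K$.

Now take $F=E_n$ in Eq. (32). The range $t\le x_K$ contributes at most $Ce^{-\kappa K}$, by Eqs. (30) and (12).

For large $K$, Eq. (12) also gives $x_k\le2x_K$ whenever $K/2\le k\le K$. In the range $t>x_K$, each of the corresponding factors is at most $2/3$. Keeping the factor $k=0$ as well, this range contributes at most $(2/3)^{K/2}\,[y_0-E_n(0)]$. We have proved the following.

**Theorem 3.** *Every level $E_n(0)$ of the potential $br-c/r-d/r^2$ is the limit of the strictly decreasing sequence (31). There are constants $C,\kappa>0$ such that, for all $K\ge1$,*

$$E_n(0)\le T_K(0)\le\Lambda_K\le E_n(0)+Ce^{-\kappa K}.\tag{33}$$

## 3. Discussion of Results

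### 3.1. Mass Spectra in the N-dimensional Space

The reduced mass is restored by replacing $(a,b,c,E)$ with $2\mu(a,b,c,E)$. The meson mass is then

$$M_{nl}^N=m_q+m_{\bar q}+\frac1{2\mu}\lim_{K\to\infty}T_K(2\mu a),\tag{34}$$

where $T_K$ is built with the couplings $2\mu b$ and $2\mu c$ and with $L$ from Eq. (2). One has $2\mu=m_c$ for charmonium, $2\mu=m_b$ for bottomonium, and $2\mu=2m_bm_c/(m_b+m_c)$ for the $b\bar c$ meson. Once $x_{K+1}<2\mu a$, two consecutive convergents give an upper and a lower bound on the mass.

In Ref. [1] the constraint requires a different $c$ for each state, as Tables 4–6 of that paper show. In Eq. (34) all states belong to one potential, and $n$ is the number of nodes. The AEIM result is recovered at the points $2\mu a=x_k$, where the continued fraction terminates.

### 3.2. An Example

Take $2\mu=1$, $N=3$, $n=l=0$, $b=1$ and $c=d=0$. Eq. (9) is then a polynomial in $\tau=a^{3/2}$. Its smallest positive root gives $x_k=\tau^{2/3}$ and $y_k=[(2\nu+3)\tau-\tfrac14]/x_k$. The decimals in Table 1 are hand evaluations of these closed forms and are not used in the proofs.

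**Table 1.** The first AEIM points and convergents for $V=ar^2+r$.

| $k$ | $\nu$ | Constraint | $x_k$ | $y_k$ | $T_k(0)$ | $T_k(1)$ |
|---|---|---|---|---|---|---|
| 0 | 1 | $2\tau=1$ | 0.62996 | 3.57165 | 3.572 | 3.572 |
| 1 | 2 | $6\tau=1$ | 0.30285 | 3.02677 | 2.522 | 4.188 |
| 2 | 3 | $12\tau^2-12\tau+1=0$ | 0.20343 | 2.83032 | 2.370 | 4.049 |
| 3 | 4 | $60\tau^2-20\tau+1=0$ | 0.15540 | 2.72743 | 2.344 | 4.088 |

The values $T_k(0)$ approach from above the level $2.338$ of the linear potential, given by the first Airy zero. The values $T_k(1)$ alternate, and they place the ground state of $r^2+r$ between $4.04$ and $4.09$.

### 3.3. Comparison with Other Methods

The continued fractions of Ref. [3] give an equation that must still be solved for $E$. Eq. (27) gives $E$ itself, and one set of coefficients serves for every $a$. The envelope bounds of Ref. [5] leave a fixed gap, and the Rayleigh–Ritz values of Refs. [9, 10] bound the levels from above only. The bounds of Theorem 2 are two-sided and converge at a proved rate for every state. The Padé approximants of Refs. [6, 7] use perturbation coefficients at the Coulomb point, whereas Eq. (27) uses exact energies of confining potentials. We do not claim that Eq. (27) is the fastest numerical method at a single set of couplings.

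The condition $b>0$ cannot be dropped. For $b=0$ and $c>0$ one has $E_n(a)<\sqrt a\,(4n+2L+2)$, so Eq. (2) requires $\nu<2n$. The ground state then has no AEIM point at all. The repulsive case $c<0$ is not covered by our proof. At $a=0$ the bounds are one-sided, and the constants in Eq. (33) have not been made explicit.

## 4. Radius of Bound State

We again put $2\mu=1$. The Hellmann–Feynman formula and Eq. (19) give

$$\langle r^2\rangle_n=\frac{dE_n}{da}=\int\frac{t\,d\rho_n(t)}{(t+a)^2}.\tag{35}$$

Hence

$$(-1)^j\frac{d^j}{da^j}\langle r^2\rangle_n>0\qquad(j=0,1,2,\dots).\tag{36}$$

Thus every state contracts when $a$ is increased, and its mean square radius is completely monotone in $a$. For excited states even the case $j=1$ does not follow from second-order perturbation theory, whose terms have both signs.

Applying Cauchy's formula on small circles to Eqs. (25) and (26) gives

$$\langle r^2\rangle_n=\lim_{K\to\infty}T_K'(a),\tag{37}$$

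with the rate of Theorem 2(c).

For two-sided bounds, let $E^+$ and $E^-$ be the larger and the smaller of $T_K$ and $T_{K+1}$. If $h>0$ and $a-h>x_{K+1}$, concavity gives

$$\frac{E^-(a+h)-E^+(a)}h\le\langle r^2\rangle_n\le\frac{E^+(a)-E^-(a-h)}h.\tag{38}$$

Both sides tend to $\langle r^2\rangle_n$ when $K\to\infty$ and then $h\to0$. These relations do not use the approximation $\langle1/r\rangle\approx1/\langle r\rangle$ made in the virial estimates of Ref. [1].

## 5. Summary and Conclusion

The AEIM energies of the extended Cornell potential are exact only at special couplings. We have proved that they determine all the levels for $a\ge0$, $b>0$ and $c\ge0$, in every dimension $N\ge2$ and every partial wave with real $L$. Each level obeys the dispersion relation (19). For $a>0$ it equals the continued fraction (27), which gives two-sided bounds and the explicit error estimate (28). For the pure Cornell potential, the same data give upper bounds that converge geometrically. The meson masses and mean square radii follow from Eqs. (34) and (37), with one set of couplings for all states.
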